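\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\res}{res}

\title[Convergence of the genus expansion]{A criterion for convergence of the genus expansion in topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the genus expansion of topological recursion on a polynomial spectral curve either sums to rational functions of $\hbar$ or diverges exactly at the rate $(2g)!$. The alternative is decided by topology: the expansion converges if and only if the complement of the plane curve $(x,\int y\,dx)$ carries a local system of Picard--Lefschetz type.

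It follows that the expansion diverges factorially on every such curve with coprime degrees at least $2$. We also construct infinitely many families of curves on which it terminates and which cannot be reduced to $y=z$ by $x-y$ swaps and shears. For these curves we solve the recursion in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Topological recursion}
By a \emph{polynomial spectral curve} we mean a pair $x,y\in\C[z]$ such that
\begin{itemize}
\item $\deg x\geq2$ and all zeros of $x'$ are simple;
\item $y'$ does not vanish at the zeros of $x'$.
\end{itemize}
We write $r=\deg x$, $s=\deg y$, and fix a primitive $H(z)$ of $y\,dx$. Starting from $\omega^{(0)}_1=-y\,dx$ and $\omega^{(0)}_2=dz_1dz_2/(z_1-z_2)^2$, the recursion of Chekhov, Eynard and Orantin~\cite{EO} defines, for $2g-2+n>0$ and $J=\{2,\dots,n\}$,
\begin{multline*}
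\omega^{(g)}_n(z_1,z_J)=\frac12\sum_{x'(p)=0}\res_{z=p}
\frac{\int_z^{\sigma z}\omega^{(0)}_2(z_1,\cdot)}{\omega^{(0)}_1(\sigma z)-\omega^{(0)}_1(z)}
\Big(\omega^{(g-1)}_{n+1}(z,\sigma z,z_J)\\
+\sum_{\substack{g_1+g_2=g,\ J_1\sqcup J_2=J\\ (g_i,|J_i|)\neq(0,0)}}
\omega^{(g_1)}_{|J_1|+1}(z,z_{J_1})\,\omega^{(g_2)}_{|J_2|+1}(\sigma z,z_{J_2})\Big).
\end{multline*}
Here $\sigma$ is the local involution at $p$ that preserves $x$. These differentials are rational and symmetric, have no residues, and have poles only at the zeros of $x'$.

\subsection{The genus expansion}
For $k=(k_1,\dots,k_n)$ with $k_i\geq1$, the \emph{correlator} $C_k$ is defined by expansion at infinity:
\[
\omega^{(g)}_n=\sum_k C^{(g)}_k\prod_{i=1}^n\frac{dz_i}{z_i^{k_i+1}},
\qquad
C_k(\hbar)=\sum_{2g-2+n>0}\hbar^{2g-2+n}C^{(g)}_k .
\]
The free energies $F_g=\frac1{2g-2}\sum_p\res_p H\omega^{(g)}_1$, $g\geq 2$, are obtained from a fixed linear combination of the one-point correlators. Polynomial spectral curves describe the minimal models of two-dimensional gravity in arbitrary regular backgrounds, and the series $C_k$ are their closed string amplitudes. The subject of this paper is the convergence of these series.

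\subsection{Historical perspective}
Shenker~\cite{Sh} argued that string perturbation series grow like $(2g)!$. For topological recursion the upper bound is a theorem of Borot, Eynard and Giacchetto~\cite{BEG}. In our setting it says that for each $k$ there is a constant $c$ with
\begin{equation}\label{eq:upper}
|C^{(g)}_k|\leq c^{\,g+1}(2g)!\,.
\end{equation}
The lower bounds in~\cite{BEG} assume that the amplitudes are non-negative. Sharp asymptotics are known in special cases, such as Painlev\'e~I~\cite{Ka}. In physics the divergence is attributed to instantons attached to the self-intersections of the plane curve $(x,y)$, see~\cite{SS}.

In the opposite direction, Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS1} proved a formula for the $x-y$ swap and used it to solve the recursion for $y=z$. By the theorem of Abhyankar and Moh~\cite{AM}, the curves obtained from these by swaps, scalings and shears $y\mapsto y+Q(x)$ are exactly the curves without self-intersections. It is therefore natural to guess that the expansion converges only for such curves. We show that this guess is false, and we find the correct condition.

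\subsection{The criterion}

\subsubsection{The front}
The \emph{front} of the spectral curve is the image $\Delta$ of the map
\[
\nu\colon z\mapsto (X,\xi)=(x(z),H(z))\in\C^2 .
\]
Put $U=\C^2\setminus\Delta$. Since $x'$ and $y'$ have no common zero, L\"uroth's theorem gives $\C(x,y)=\C(z)$. As $y=dH/dx$, the map $\nu$ is generically injective, and $\Delta$ has $r$ sheets over the $X$-axis.

A neighbourhood of $z\in\C$ parametrizes a branch of $\Delta$ at $\nu(z)$. On the local complement of this branch we define the \emph{standard local system} $\St_z$ as follows.
\begin{itemize}
\item If $x'(z)\neq0$, the branch is smooth, and $\St_z$ has rank one and monodromy $-1$.
\item If $x'(z)=0$, the branch is an ordinary cusp. The local fundamental group is the braid group $B_3$, and $\St_z$ is given by the irreducible two-dimensional representation of its quotient $S_3$.
\end{itemize}

Near $X=\infty$ two sheets of $\Delta$ differ by a non-zero Laurent series in $X^{-1/r}$ without constant term. So their distance either tends to zero or is at least $\mathrm{const}\cdot|X|^{1/r}$. In the first case we call the sheets \emph{asymptotic}. This divides the sheets into classes.

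\begin{definition}
A \emph{Picard--Lefschetz system} is a local system $\V$ of finite-dimensional complex vector spaces on $U$ with the following properties.
\begin{enumerate}[(PL1)]
\item Near each $q\in\Delta$, it is the direct sum of a trivial system and of the systems $\St_z$, $z\in\nu^{-1}(q)$, each taken once.
\item Let $|X|$ be large, and take a disc in $\{X\}\times\C$ that meets $\Delta$ exactly in one class of asymptotic sheets. On this disc, $\V$ is the direct sum of a trivial system and of rank one systems, one for each point of $\Delta$, with monodromy $-1$ at that point and $1$ at the others.
\end{enumerate}
\end{definition}

In particular, the monodromy at a smooth point of $\Delta$ is a reflection. Its eigenvectors with eigenvalue $-1$ are called \emph{vanishing vectors}. If no two sheets are asymptotic, then (PL2) follows from (PL1).

\begin{remark}
If $\Delta$ has only nodes and cusps, (PL1) says that meridians act by reflections and that the two meridians at each singular point act by distinct reflections. With transpositions in place of reflections, this is the classical condition for $\Delta$ to be the branch curve of a generic covering of the plane~\cite{Za}.
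\end{remark}

\subsubsection{The main theorem}

\begin{theorem}\label{thm:main}
For a polynomial spectral curve the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\big(|C^{(g)}_k|/(2g)!\big)^{1/g}\to0$ as $g\to\infty$, for every $k$;
\item every $C_k(\hbar)$ has a positive radius of convergence;
\item every $C_k(\hbar)$ is a rational function of $\hbar$;
\item the complement of the front carries a Picard--Lefschetz system.
\end{enumerate}
If these conditions fail, then for some $k$
\begin{equation}\label{eq:factorial}
0<\limsup_{g\to\infty}\big(|C^{(g)}_k|/(2g)!\big)^{1/g}<\infty .
\end{equation}
\end{theorem}

We say that the genus expansion \emph{converges} in the first case and \emph{diverges factorially} in the second.

\subsection{Divergent and convergent curves}
The criterion gives lower bounds without any positivity assumption. We may rescale $x$ and $y$ to be monic, since this only rescales $\hbar$.

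\begin{theorem}\label{thm:div}
Let $x=z^r+az^{r-1}+\cdots$, $y=z^s+bz^{s-1}+\cdots$ be a polynomial spectral curve with $r,s\geq2$ and $(r,s)\neq(2,2)$. If $\gcd(r,s)=1$, or if $rb\neq sa$, then the genus expansion diverges factorially.
\end{theorem}

Thus the $(2g)!$ law holds for every minimal model with coprime $r,s\geq 2$, in every regular complex background.

\begin{corollary}\label{cor:prime}
If $\deg x$ is prime, the genus expansion converges if and only if $y=cz+Q(x)$ for some $c\neq0$ and some polynomial $Q$.
\end{corollary}

For composite degrees the situation is different.

\begin{theorem}\label{thm:conv}
Let $P$ be a monic polynomial of degree $e\geq2$ such that $2PP'+1$ has simple zeros. Then
\begin{equation}\label{eq:family}
x=P(z)^2+z,\qquad y=-\int_0^{P(z)}P'\big(x(z)-u^2\big)\,du
\end{equation}
is a polynomial spectral curve of degrees $2e$ and $e(2e-1)$. No polynomial automorphism of the plane takes it to a curve with $y=z$. Nevertheless,
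\[
C^{(g)}_k=0\quad\text{for }2g-2+n>k_1+\dots+k_n,\qquad\qquad F_g=0\quad\text{for }g\geq2,
\]
and all $\omega^{(g)}_n$ are given by the closed formulas~\eqref{eq:det} and~\eqref{eq:closed}.
\end{theorem}

The first example is, up to scaling, $x=z^4+z$, $y=2z^6+3z^3$. Up to normalization it is the well-known quartic and sextic for which $x^3-y^2$ has the least possible degree.

\begin{remark}
We do not treat curves of positive genus or forms $y\,dx$ with residues. Theorem~\ref{thm:main} concerns the collection of all correlators, and we do not claim that divergence is always visible in $F_g$ alone. We also do not know whether, up to automorphisms, there are convergent curves other than $y=z$ and~\eqref{eq:family}.
\end{remark}

\subsection{Review of the paper}
The $x-y$ swap shows that near each zero of $dx$ the wave functions of the recursion are formal Gaussian integrals. Together with a normalization at infinity, this determines them. As a result they span a module over the Weyl algebra that is also stable under a derivative in $\hbar$.

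Under condition (a), the coefficients of the resulting differential equations have entire Borel transforms. The Borel transforms of the wave functions then have no singularities outside the front, and their monodromy is a Picard--Lefschetz system. Conversely, one period of such a system gives an element of the module whose coefficients at infinity are polynomial in $\hbar$. This forces rationality of all correlators, because the Weyl algebra has no non-zero finite-dimensional modules.

Several ideas come from earlier work. The module goes back to Kac and Schwarz~\cite{KS}. The passage from an irregular equation in $\hbar$ to reflection monodromy in the Borel plane is that of Balser, Jurkat and Lutz~\cite{BJL} and Dubrovin~\cite{Du}, and it generalizes the relation between oscillatory integrals and periods~\cite{AGV}. Milanov~\cite{Mi} expressed the local recursion through such periods. The splitting in (PL1) at crossings is analogous to the vanishing of Stokes multipliers in~\cite{CDG}.

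\subsection{Organization of the paper}
Section~\ref{sec:wave} describes the module of wave functions. In Section~\ref{sec:ad} we prove that (a) implies (d). In Section~\ref{sec:dc} we prove that (d) implies (c) and complete the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:conv} is proved in Section~\ref{sec:ex}. Theorem~\ref{thm:div} and Corollary~\ref{cor:prime} are proved in Section~\ref{sec:app}.

\section{Wave functions}\label{sec:wave}

By a series we mean a formal power series $f=\sum_{k\geq0}f_k\hbar^k$.

\subsection{Admissible series}
Put
\begin{equation}\label{eq:G}
G(X,\chi)=H(\chi)+y(\chi)\big(X-x(\chi)\big),\qquad G_\chi=y'(\chi)\big(X-x(\chi)\big).
\end{equation}
If $x'(z)y'(z)\neq0$, then $\chi=z$ is a non-degenerate critical point of $G(x(z),\cdot)$ with critical value $H(z)$. For a series $a$ whose coefficients are holomorphic functions of $(X,\chi)$, let
\begin{equation}\label{eq:I}
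I(a)(z)=\sqrt{\frac{x'(z)}{2\pi\hbar}}\int a(x(z),\chi)\,e^{(H(z)-G(x(z),\chi))/\hbar}\,d\chi
=\frac{a_0(x(z),z)}{\sqrt{-y'(z)}}+O(\hbar)
\end{equation}
denote the formal Gaussian expansion at this critical point.

Let $p$ be a zero of $x'$. If the coefficients of $a$ are holomorphic at $(x(p),p)$, then those of $I(a)$ are meromorphic at $p$. We call the series $I(a)$ obtained in this way \emph{admissible at $p$}. Put $e_0=I(1)$, $e_1=I(\chi)$, and
\[
Yf=yf-\hbar\,\sqrt{x'}\,\frac{d}{dx}\frac{f}{\sqrt{x'}},\qquad
\Xi f=\Big(H+\hbar^2\partial_\hbar+\frac32\hbar\Big)f .
\]
Note that $[Y,x]=-\hbar$.

\begin{lemma}\label{lem:adm}
Every series $f$ with coefficients meromorphic at $p$ can be written uniquely as $f=\alpha e_0+\beta e_1$, where the coefficients of $\alpha,\beta$ are meromorphic germs of functions of $x$. It is admissible if and only if these germs are holomorphic. The first non-zero coefficient of an admissible series is holomorphic at $p$. The operators $x$, $Y$ and $\Xi$ preserve admissibility.
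\end{lemma}

\begin{proof}
The leading terms of $e_0,e_1$ form a basis of the germs at $p$ over the germs at $x(p)$, both in the holomorphic and in the meromorphic sense. This gives the decomposition, order by order.

Integration by parts gives $I(qG_\chi)=\hbar I(q_\chi)$. Weierstrass division gives $a=\alpha(X)+\beta(X)\chi+qG_\chi$ with holomorphic $\alpha,\beta,q$, so that $I(a)=\alpha e_0+\beta e_1+\hbar I(q_\chi)$. Iteration proves the second claim, and the third follows from it. Finally,
\[
YI(a)=I(G_Xa-\hbar a_X),\qquad \Xi I(a)=I(Ga+\hbar a+\hbar^2\partial_\hbar a).\qedhere
\]
\end{proof}

\subsection{The Baker--Akhiezer kernel}
Define
\begin{equation}\label{eq:K}
K(z,w)=\frac1{z-w}\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_w^z\!\!\cdots\!\int_w^z\omega^{(g)}_n .
\end{equation}
We use two known results.

First, topological recursion on a rational curve is KP integrable~\cite{ABDKS3}. By~\cite[Section~3]{ABDKS2} this means that the series $\omega_n=\sum_{2g-2+n\geq0}\hbar^{2g-2+n}\omega^{(g)}_n$ satisfy
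\begin{equation}\label{eq:det}
\omega_1=\lim_{w\to z}\Big(K(z,w)-\frac1{z-w}\Big)dz,\qquad
\omega_n=(-1)^{n-1}\sum_{\tau}\prod_{i=1}^nK(z_i,z_{\tau(i)})\,dz_i ,
\end{equation}
where $n\geq 2$ and $\tau$ runs over the $n$-cycles.

Second, suppose that the zeros of $y'$ are simple. Then the $x-y$ swap theorem~\cite{ABDKS1}, in the form for kernels given in~\cite[Section~3.4]{ABDKS2}, states that
\begin{equation}\label{eq:swap}
K(z,w)=I_z\bar I_w\Big(\sqrt{y'(\chi)}\sqrt{y'(\tilde\chi)}\,K^\vee(\chi,\tilde\chi)\Big).
\end{equation}
Here $I_z$ acts on $\chi$, and $\bar I_w$ is the same transform with $\hbar$ replaced by $-\hbar$, acting on $\tilde\chi$. Up to normalization, $K^\vee$ is the kernel of the swapped curve. All we need is that its coefficients are rational, with poles only on the diagonal and at the zeros of $y'$.

\begin{lemma}\label{lem:K}
If $x'(w)\neq0$, then $K(\cdot,w)$ is admissible at every zero $p$ of $x'$.
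\end{lemma}

\begin{proof}
Suppose first that the zeros of $y'$ are simple and $y'(w)\neq0$. In~\eqref{eq:swap}, the transform $\bar I_w$ produces a series with coefficients holomorphic at $\chi=p$, which proves the claim. By Lemma~\ref{lem:adm}, admissibility is expressed by the vanishing of contour integrals of the coefficients of $\alpha$ and $\beta$. These integrals depend continuously on $w$ and on the coefficients of $y$. So the general case follows by approximating $y$ with $y+\lambda z$, $\lambda\to0$, and $w$ with generic points.
\end{proof}

Let $W$ be the space of series $f$ such that the $f_k$ are rational, their finite poles lie at the zeros of $x'$, their pole orders at infinity are bounded independently of $k$, and $f$ is admissible at all zeros of $x'$. It is stable under $x$, $Y$ and $\Xi$. Expansion at infinity embeds $W$ into $\C[[\hbar]]((z^{-1}))$. We call the coefficients of this expansion the \emph{Laurent coefficients} of $f$. Define the wave functions $\psi_j$ by expanding at $w=\infty$:
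\[
K(z,w)=-\sum_{j\geq0}\psi_j(z)\,w^{-j-1}.
\]

\begin{proposition}\label{prop:W}
\begin{enumerate}[\rm(1)]
\item We have $\psi_j\in W$ and $\psi_j=z^j+\hbar\,O(z^{-1})$. Taking the polynomial part at infinity is an isomorphism $W\to\C[[\hbar]][z]$.
\item Let $R\subset\C[[\hbar]]$ be a subring containing $\C[\hbar]$. All correlators lie in $R$ if and only if all Laurent coefficients of all $\psi_j$ do.
\item In that case, the elements of $W$ with Laurent coefficients in $R$ form a free $R[x]$-module with basis $\psi_0,\dots,\psi_{r-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By~\eqref{eq:K}, the coefficients of $K-1/(z-w)$ are regular on the diagonal and vanish at $z=\infty$ and at $w=\infty$. This gives the shape of $\psi_j$. It is admissible, being a contour integral in $w$ of admissible series. This proves surjectivity. If $f\in W$ has zero polynomial part, its first non-zero coefficient would be holomorphic on $\C$ and zero at infinity. Hence $f=0$.

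(2) One direction follows from~\eqref{eq:K}. For the other, multiply~\eqref{eq:det} by $\prod_{i<j}(z_i-z_j)^2$. This multiplication is injective on Laurent series with coefficients in the vector space $\C[[\hbar]]/R$.

(3) The leading term of $x^i\psi_j$ at infinity is a non-zero complex multiple of $z^{ri+j}$. Remove the polynomial part term by term and apply (1).
\end{proof}

\subsection{Borel transform}
Put $\eta=\xi-H(z)$ and
\[
\cB f=\frac1{\sqrt{x'(z)}}\sum_{k\geq0}f_k(z)\frac{\eta^{k+1/2}}{\Gamma(k+3/2)} .
\]
We regard this as an expansion along the front of a function of $(X,\xi)$, where $X=x(z)$. Let $\partial_\xi^{-1}$ denote integration from $H(z)$. A termwise computation gives
\begin{equation}\label{eq:rules}
\cB(\hbar f)=\partial_\xi^{-1}\cB f,\qquad \cB(\Xi f)=\xi\,\cB f,\qquad \partial_\xi\cB(Yf)=-\partial_X\cB f .
\end{equation}
Let $\chi_\pm$ be the two roots of $G(X,\chi)=\xi$ near $z$. The Morse lemma and the beta integral give, for a suitable order of the roots,
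\begin{equation}\label{eq:period}
\cB I(a)=\frac1{\sqrt{2\pi}}\sum_{k\geq0}\int_{\chi_-}^{\chi_+}a_k(X,\chi)\frac{(\xi-G(X,\chi))^k}{k!}\,d\chi .
\end{equation}
The same identity holds for any phase with a non-degenerate critical point.

If $x'(p)=0$, then $G(x(p),\chi)-H(p)$ has a triple zero at $p$. So near $(x(p),p)$ the map $\gamma\colon(X,\chi)\mapsto(X,G(X,\chi))$ is a connected three-sheeted covering, simply branched along the cuspidal branch of $\Delta$. Thus $\St_p$ is spanned by the differences of points in the fibres of $\gamma$, and $[\chi_+]-[\chi_-]$ is a vanishing vector.

\section{From the genus expansion to a local system}\label{sec:ad}

Throughout this section we assume condition (a).

\subsection{Differential equations and growth estimates}
Let $\cE$ be the ring of series $\sum c_k\hbar^k$ with $(|c_k|/k!)^{1/k}\to0$. It is stable under $\hbar^2\partial_\hbar$, and it contains all correlators. By Proposition~\ref{prop:W}, the column $\Psi=(\psi_0,\dots,\psi_{r-1})^t$ satisfies
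\begin{equation}\label{eq:system}
Y\Psi=A(x)\Psi,\qquad \Xi\Psi=M(x)\Psi,
\end{equation}
where $A=\sum A_j\hbar^j$ and $M=\sum M_j\hbar^j$ are matrices over $\cE[X]$.

Let $\Sigma$ be the finite set of values of $X$ over which $\Delta$ has fewer than $r$ points. The vector $\Psi_0=(1,z,\dots,z^{r-1})^t$ is an eigenvector of $M_0(x(z))$ with eigenvalue $H(z)$. So for $X\notin\Sigma$ the spectrum of $M_0(X)$ is simple and consists of the points of $\Delta$ over $X$.

A series is called \emph{Gevrey} if $|f_k|\leq c^{k+1}k!$ for some $c$. Gevrey series with coefficients in a Banach algebra form a ring, in which a series is invertible whenever its constant term is. We refer to~\cite{MS} for background.

\begin{lemma}\label{lem:local}
The series $u=\cB\Psi$ converges and has the following properties.
\begin{enumerate}[\rm(1)]
\item If $x'(z_0)\neq0$, then for $z$ near $z_0$ the function $\eta^{-1/2}u$ is holomorphic in a full neighbourhood of $\nu(z_0)$.
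\item There is $\varepsilon>0$ such that $\eta^{-1/2}u$ is holomorphic in $|\eta|<\varepsilon$ for all large $|z|$.
\item If $x'(p)=0$, then for $z$ near $p$ we have $u=\varphi(X,\xi,\chi_+)-\varphi(X,\xi,\chi_-)$, where $\varphi$ is holomorphic at $(\nu(p),p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ vary in a compact set disjoint from $x^{-1}(\Sigma)$. Let $\Pi$ be the spectral projector of $M_0$ for the eigenvalue $H(z)$. The second equation in~\eqref{eq:system} reads
\begin{equation}\label{eq:rec}
(H-M_0)\Psi_k+\big(k+\tfrac12\big)\Psi_{k-1}=\sum_{j\geq1}M_j\Psi_{k-j}.
\end{equation}
It expresses $(1-\Pi)\Psi_k$ through the preceding coefficients. For $k=1$ it gives $\Pi M_1\Pi=\frac32\Pi$. Applying $\Pi$ to~\eqref{eq:rec} with $k+1$ in place of $k$, we get
\[
k\,\Pi\Psi_k=\Pi M_1(1-\Pi)\Psi_k+\sum_{j\geq2}\Pi M_j\Psi_{k+1-j}.
\]
We have $|M_j|\leq \mathrm{const}\cdot j!$ and $i!\,j!\leq(i+j)!$. So the numbers $m_k=|\Psi_k|/k!$ satisfy $m_k\leq c\sum_{l<k}m_l$, and $\Psi$ is uniformly Gevrey on the compact set.

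By the maximum principle the same bound holds near every point where $x'\neq0$. For $k\geq1$ it also holds near infinity, where $\Psi_k$ is holomorphic. This proves (1) and (2).

For (3), write $\Psi=\alpha e_0+\beta e_1$. By~\eqref{eq:period}, the series $e_0,e_1$ are uniformly Gevrey over a small circle around $x(p)$. Cramer's rule expresses $\alpha,\beta$ through the values of $\Psi,e_0,e_1$ at $z$ and $\sigma z$, and the determinant has a non-vanishing constant term on the circle. So $\alpha,\beta$ are Gevrey on the circle. Their coefficients are holomorphic by Lemma~\ref{lem:adm}, so they are Gevrey inside as well. For $a=\alpha+\beta\chi$, the sum of the integrands in~\eqref{eq:period} is therefore holomorphic at $(\nu(p),p)$. Its primitive in $\chi$ gives $\varphi$.
\end{proof}

\subsection{Analytic continuation}
For a Gevrey series $a$ and a germ $v$ at $\xi_0$, put
\begin{equation}\label{eq:conv}
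(a*v)(\xi)=a_0v(\xi)+\int_{\xi_0}^\xi\sum_{j\geq1}a_j\frac{(\xi-t)^{j-1}}{(j-1)!}\,v(t)\,dt .
\end{equation}
For $a=A$ and $a=M$ the kernel is entire, so moving $\xi_0$ changes $a*v$ by an entire function of $\xi$. This is where we need the full strength of (a).

Call a holomorphic vector germ $v$ at $(X_0,\xi_0)\in U$, with $X_0\notin\Sigma$, a \emph{solution} if
\begin{equation}\label{eq:volterra}
\xi v-M*v\qquad\text{and}\qquad \partial_Xv+\partial_\xi(A*v)
\end{equation}
extend holomorphically to all $\xi\in\C$, for $X$ near $X_0$. Near $X_0$, denote the roots of $x(z)=X$ by $z_1,\dots,z_r$, the sheets of $\Delta$ by $H_j=H(z_j)$, and the corresponding germs of $u$ by $u_j$. By~\eqref{eq:rules} and~\eqref{eq:system}, each $u_j$ is a solution.

\begin{lemma}\label{lem:cont}
A solution $v$ continues, as a solution, along every path in $U\cap\{X=X_0\}$. Near the sheet $\xi=H_j$, any continuation is the sum of a constant multiple of $u_j$ and a holomorphic function.
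\end{lemma}

\begin{proof}
The matrix $\xi-M_0(X)$ is invertible off $\Delta$. Hence the first condition in~\eqref{eq:volterra} is a linear Volterra equation of the second kind. Picard iteration solves it uniquely, and holomorphically in $X$, in any disc centred at $\xi_0$ whose closure avoids $\Delta$. Moving $\xi_0$ along the path proves the first claim.

Fix $X$. Let $\mathcal C$ be the space of germs of multivalued holomorphic functions in a punctured neighbourhood of $H_j$, modulo holomorphic germs. Formula~\eqref{eq:conv}, with $\xi_0$ close to $H_j$, makes $\mathcal C$ a module over the ring of Gevrey series. Indeed, the action does not depend on $\xi_0$, and it is associative by Fubini's theorem. The element $\hbar$ acts as $\partial_\xi^{-1}$, and
\[
\xi\,(a*v)=a*(\xi v)+(\hbar^2\partial_\hbar a)*v .
\]

The matrix $T$ with columns $\Psi(z_1),\dots,\Psi(z_r)$ is Gevrey. It is invertible, since $T_0$ is a Vandermonde matrix. By~\eqref{eq:system},
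\[
MT=T\big(\operatorname{diag}(H_i)+\tfrac32\hbar\big)+\hbar^2\partial_\hbar T .
\]
Write $v=T*w$ in $\mathcal C^r$. The equation $\xi v=M*v$ becomes $(\xi-H_i)w_i=\frac32\partial_\xi^{-1}w_i$. Differentiating, we find that
\[
(\xi-H_i)\,\partial_\xi w_i-\tfrac12w_i\quad\text{is holomorphic at }H_j .
\]
For $i\neq j$ this equation is non-singular at $H_j$, so $w_i=0$ in $\mathcal C$. For $i=j$ it has a holomorphic particular solution, so $w_j$ is a multiple of $(\xi-H_j)^{1/2}$ in $\mathcal C$. Therefore $v=c(X)u_j+h$ with $h$ holomorphic in $\xi$.

The variation of $v$ around $H_j$ is $-2c(X)u_j$, so $c$ and $h$ are holomorphic in $X$ too. The second condition in~\eqref{eq:volterra} now says that $c'(X)u_j$ is holomorphic at $H_j$. Hence $c'=0$.
\end{proof}

\subsection{The local system}

\begin{proposition}\label{prop:ad}
Condition {\rm(a)} implies condition {\rm(d)}.
\end{proposition}

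\begin{proof}
For $(X,\xi)\in U$ with $X\notin\Sigma$, let $\V_{(X,\xi)}$ be the complex span of all germs obtained from $u_1,\dots,u_r$ by continuation in the vertical line. The projection of $U$ to the $X$-axis is a locally trivial fibration outside $\Sigma$, so these spaces form a local system there.

Choose a system of non-crossing paths from $\xi$ to the points $H_j$. By Lemma~\ref{lem:cont}, the corresponding generators of the fundamental group of the punctured line act by
\[
v\mapsto v-2c_j(v)u_j,\qquad c_j(u_j)=1 .
\]
So they act by reflections, and the stalk is spanned by the $r$ germs continued along these paths.

Next we extend $\V$ across the vertical lines over $\Sigma$. Let $X_0\in\Sigma$ and $(X_0,\xi_0)\in U$. Choose small disjoint bidiscs $D\times D_q$ around the points $q\in\Delta$ over $X_0$, containing the whole of $\Delta$ over $D$. Join $\xi_0$ by non-crossing paths to points $\xi_q\in\partial D_q$.

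For $X\in D\setminus\{X_0\}$, the stalk at $(X,\xi_0)$ is spanned by the germs $u_j$, continued first inside $D_q$ to $\xi_q$ and then along the fixed paths. By Lemma~\ref{lem:local}(1),(3), the germs at $\xi_q$ are single-valued along $D\times\{\xi_q\}$. The fixed paths avoid $\Delta$ for all $X\in D$. Hence the loop around $X_0$ in $D\times\{\xi_0\}$ acts trivially, and $\V$ extends to $U$.

Now let $q\in\Delta$, and let $m$ be the number of sheets that meet at $q$. By Lemma~\ref{lem:local}(1),(3), for each $z\in\nu^{-1}(q)$ the corresponding germ of $u$ generates a local subsystem isomorphic to $\St_z$. These subsystems are irreducible, non-trivial and pairwise non-isomorphic. So their sum $\V'$ is direct, has rank $m$, and contains no non-zero invariant vector.

The local fundamental group is generated by $m$ meridians in a nearby vertical disc, and they act by reflections. So its invariant vectors form a subspace of codimension at most $m$, which must be complementary to $\V'$. This proves (PL1). The same argument, with Lemma~\ref{lem:local}(2), proves (PL2), because the distances between asymptotic sheets tend to zero.
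\end{proof}

\begin{remark}
The system constructed here has rank at most $r$. Thus (d) asks for finitely many matrices of size at most $r$, subject to conditions read off from the braid monodromy of the front.
\end{remark}

\section{From a local system to the genus expansion}\label{sec:dc}

\subsection{Periods}
Let $\V$ satisfy (PL1). A \emph{period map} is a $\C$-linear morphism of sheaves $\rho\colon\V\to\mathcal O_U$ whose values are bounded near each smooth point of $\Delta$. Near such a point, the period of a vanishing vector is bounded and has monodromy $-1$. It is therefore $\eta^{1/2}$ times a holomorphic function, so it has the form $\cB f$.

\begin{lemma}\label{lem:periods}
The coefficients of $f$ extend to meromorphic functions on $\C$ with poles only at the zeros of $x'$, and $f$ is admissible at these zeros.
\end{lemma}

\begin{proof}
The series $f$ is defined up to a constant factor near all but finitely many points of $\C$. Since $\C$ is simply connected, it suffices to prove the claim near each point.

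Let $x'(z_0)\neq0$. The vanishing vectors of the corresponding branch lie in the summand $\St_{z_0}$. So $\eta^{-1/2}\cB f$ is single-valued on the complement of $\Delta$ near $\nu(z_0)$, and it is bounded near smooth points of $\Delta$. By the extension theorems of Riemann and Hartogs it is holomorphic at $\nu(z_0)$. Thus all $f_k$ are holomorphic at $z_0$.

Let $x'(p)=0$. Identify the summand $\St_p$ with the span of differences of points in the fibres $\{\chi_1,\chi_2,\chi_3\}$ of $\gamma$. Set
\[
\varphi(X,\chi_i)=\rho\Big([\chi_i]-\tfrac13\big([\chi_1]+[\chi_2]+[\chi_3]\big)\Big).
\]
This function is single-valued off $\gamma^{-1}(\Delta)$ and locally bounded away from $(x(p),p)$. So it is holomorphic at that point. The period of the vanishing vector is $\varphi(X,\chi_+)-\varphi(X,\chi_-)$. By~\eqref{eq:period}, $f$ is a constant multiple of $I(\varphi_\chi)$.
\end{proof}

\begin{lemma}\label{lem:one}
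If a Picard--Lefschetz system exists, then $W$ contains a non-zero element whose Laurent coefficients are polynomials in $\hbar$.
\end{lemma}

\begin{proof}
By Deligne's theorem~\cite[Chapter~II]{De}, the dual of $\V$ is the system of flat sections of an algebraic vector bundle on $U$ with a regular connection. Regularity has two consequences for the pairings of an algebraic section $\theta$ with sections of $\V$. They grow at most like a fixed power of the inverse distance near smooth points of $\Delta$. Their restrictions to any algebraic curve in $U$ have moderate growth at its punctures.

Since $U$ is affine, algebraic sections generate all fibres. Choose $\theta$ that pairs non-trivially with some vanishing vector, and multiply it by a high power of the equation of $\Delta$. We obtain a period map. Lemma~\ref{lem:periods} then gives a series $f\neq0$.

There are $R,\varepsilon>0$ such that for $|z|>R$ the vertical disc $|\eta|<\varepsilon|z|$ meets $\Delta$ exactly in one class of asymptotic sheets. By (PL2), the function $\eta^{-1/2}\cB f$ is single-valued on this disc. It is bounded near the points of $\Delta$, hence holomorphic there. Thus
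\[
\Phi(z,\lambda)=\sum_{k\geq0}f_k(z)\frac{(\lambda z)^k}{\Gamma(k+3/2)}=\sum_{j\in\mathbb Z}c_j(\lambda)z^j
\]
is holomorphic for $|z|>R$, $|\lambda|<\varepsilon$.

For fixed $\lambda\neq0$, the algebraic curve $(x(z),H(z)+\lambda z)$ lies in $U$ for large $|z|$. By regularity, $\Phi(\cdot,\lambda)$ has at most a pole at infinity. Some bound $N$ on its order holds for uncountably many $\lambda$, so $c_j\equiv0$ for $j>N$. Hence $f_k=O(z^{N-k})$ for all $k$. This shows that $f\in W$ and that each power of $z$ occurs in only finitely many $f_k$.
\end{proof}

\subsection{Rationality}

\begin{proposition}\label{prop:dc}
Condition {\rm(d)} implies condition {\rm(c)}.
\end{proposition}

\begin{proof}
Let $L=\C((\hbar))$. By Proposition~\ref{prop:W}, $W_L=W[\hbar^{-1}]$ is a free $L[x]$-module of rank $r$. Take $f$ from Lemma~\ref{lem:one}, and let $W'\subset W_L$ be the $L$-span of all $x^iY^jf$. It is stable under $x$ and $Y$.

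If $f_m$ is the first non-zero coefficient of $f$, then $Y^jf=\hbar^my^jf_m+\cdots$. Since $\C(x,y)=\C(z)$, the functions $1,y,\dots,y^{r-1}$ are linearly independent over $\C[x]$. Hence $W'$ has rank $r$, and $W_L/W'$ has finite dimension over $L$. Taking the trace of $[Y,x]=-\hbar$ on this quotient shows that it is zero.

So the polynomial parts of the elements $x^iY^jf$ span $L[z]$ over $L$. They lie in $\C[\hbar][z]$, so they also span $\C(\hbar)[z]$ over $\C(\hbar)$. By Proposition~\ref{prop:W}(1), every $\psi_l$ is a finite $\C(\hbar)$-linear combination of the $x^iY^jf$. Its Laurent coefficients are therefore rational in $\hbar$. Now apply Proposition~\ref{prop:W}(2) with $R=\C(\hbar)\cap\C[[\hbar]]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. Propositions~\ref{prop:ad} and~\ref{prop:dc} close the cycle. If (a) fails for some $k$, the upper limit in~\eqref{eq:factorial} is positive, and it is finite by~\eqref{eq:upper}. \qed

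\section{Examples}\label{sec:ex}

\subsection{Discriminants}

\begin{proposition}\label{prop:disc}
Let $(x,y)$ be a polynomial spectral curve. Let $S(X,v)$ be a polynomial with constant leading coefficient in $v$. Suppose that $S_v=0$ defines a smooth reduced curve, parametrized isomorphically by $z\mapsto(x(z),v(z))$, and that $H(z)=S(x(z),v(z))$. Then the local system spanned by the roots of $S(X,v)=\xi$ satisfies {\rm(PL1)}. Moreover, for any polynomial $a(X,v)$ the Gaussian expansion at $v=v(z)$,
\[
I_S(a)=\sqrt{\frac{x'(z)}{2\pi\hbar}}\int a(x(z),v)\,e^{(H(z)-S(x(z),v))/\hbar}\,dv,
\]
is admissible at all zeros of $x'$.
\end{proposition}

\begin{proof}
The multiple roots over a point $q$ are the $v(z)$ with $\nu(z)=q$. The multiplicity is $2$ if $x'(z)\neq0$, and $3$ otherwise. Near each such root the covering is connected and simply branched along the corresponding branch of $\Delta$. So it contributes the permutation representation of $S_2$ or $S_3$, which is the sum of a trivial system and $\St_z$. Simple roots contribute trivial systems.

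For the last claim, apply Lemma~\ref{lem:periods} to the period map $[v]\mapsto\int_0^va\,dv$, and use~\eqref{eq:period} for the phase $S$.
\end{proof}

For $y=z$ we can take $S=G$. Then $\deg H=r+1$ is coprime to $r$, so no two sheets are asymptotic, and the expansion converges.

\subsection{Proof of Theorem~\ref{thm:conv}}

\subsubsection{The curve}
Take
\[
S(X,v)=\frac{v^2}2-\int_0^vP(X-u^2)\,du .
\]
In the coordinates $z=X-v^2$ and $v$, the curve $S_v=0$ is the graph $v=P(z)$. On it, $X$ and $S_X$ are the functions $x$ and $y$ of~\eqref{eq:family}. So $H=S(x,v)$ is a primitive of $y\,dx$. On this curve we also have
\[
S_{vv}=2PP'+1=x',\qquad y'=S_{XX}\,x'-P'(z)^2 .
\]
Hence $y'\neq0$ at the zeros of $x'$, and Proposition~\ref{prop:disc} applies.

The leading term of $y$ is $-e\,z^{e(2e-1)}\int_0^1(1-t^2)^{e-1}dt$. Neither of the degrees $2e$ and $e(2e-1)$ divides the other. For a polynomial embedding of a line in the plane, one degree must divide the other~\cite{AM}. So our curve is not embedded, and no automorphism takes it to a curve with $y=z$.

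\subsubsection{A closed formula}
For $j=e\epsilon+i$ with $\epsilon\in\{0,1\}$ and $0\leq i<e$, put
\[
\phi_j=I_S\big(v^\epsilon(X-v^2)^i\big)=P(z)^\epsilon z^i+O(\hbar).
\]
These series are admissible, and their coefficients are rational with finite poles only at the zeros of $x'$.

To expand at infinity, substitute $x(z)-v^2=zt$, that is, $v(t)=P(z)\big(1+z(1-t)/P(z)^2\big)^{1/2}$. Then
\[
S-H=z\,h(t,z^{-1}),\qquad h=-\frac12\int_1^t\Big(1-\frac{P(z\tau)}{v(\tau)}\Big)d\tau .
\]
The function $h$ is holomorphic at $(1,0)$, has a critical point at $t=1$, and satisfies $h_{tt}(1,0)=e/2$. The amplitude is a power of $z$ times a function holomorphic at $(1,0)$. So $z^{-j}\phi_j$ is a power series in $z^{-1}$ and $\hbar/z$ with constant term $1$. Its coefficients are polynomials in the coefficients of $P$.

In particular, $\phi_0,\dots,\phi_{r-1}$ lie in $W$ and span the same $\C[[\hbar]]$-module as $\psi_0,\dots,\psi_{r-1}$. Let $w_1=w,w_2,\dots,w_r$ be a generic fibre of $x$. By Lemma~\ref{lem:K}, the series $(x(z)-x(w))K(z,w)$ lies in $W$. It is $O(z^{r-1})$, so it is a combination of the $\phi_j$. Its values at $w_1,\dots,w_r$ are $x'(w),0,\dots,0$. Writing $\phi$ for the column of the $\phi_j$, we obtain
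\begin{equation}\label{eq:closed}
K(z,w)=\frac{x'(w)}{x(z)-x(w)}\cdot
\frac{\det\big(\phi(z),\phi(w_2),\dots,\phi(w_r)\big)}{\det\big(\phi(w),\phi(w_2),\dots,\phi(w_r)\big)} .
\end{equation}
Together with~\eqref{eq:det}, this expresses all $\omega^{(g)}_n$ through one-dimensional Gaussian integrals.

\subsubsection{Termination}
Give both $z$ and $\hbar$ degree one. The expansion of $x^i\phi_j$ contains only monomials of degree at most $ri+j$. The triangular elimination that produces the $\psi_l$ preserves this property, so $\psi_l$ contains only monomials of degree at most $l$. Thus $K$ has total degree at most $-1$. By~\eqref{eq:det}, $\omega_n/\prod dz_i$ has total degree at most $-n$. This means that $C^{(g)}_k=0$ for $2g-2+n>\sum k_i$.

The same elimination shows that all $C^{(g)}_k$, and hence all $F_g$, are polynomials in the coefficients of $P=z^e+\sum_{j<e}P_jz^j$.

\subsubsection{Free energies}
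Replace $v^2/2$ in $S$ by $\lambda v^2/2$, with $\lambda$ near $1$. The curve becomes $v=P(z)/\lambda$, $x=v^2+z$. At fixed $x$ we have $\partial_\lambda H=v^2/2=(x-z)/2$. The variational formula~\cite[Section~5]{EO} states that $\partial_\lambda F_g$ equals, up to sign, $\sum_p\res_p(\partial_\lambda H)\,\omega^{(g)}_1$.

The function $x$ contributes nothing, since the polar parts of $\omega^{(g)}_1$ are odd under $\sigma$. At $\lambda=1$ the function $z$ contributes a multiple of $C^{(g)}_1$, which vanishes for $g\geq2$. So $\partial_\lambda F_g=0$ at $\lambda=1$.

Now assign the weights $2$, $1$, $2e-1$, $2(e-j)$ to $z$, $v$, $\lambda$, $P_j$, respectively. Then $x$ has weight $2$ and $H$ has weight $2e+1$. By homogeneity of the recursion, $F_g$ has weight $(2e+1)(2-2g)$. At $\lambda=1$ Euler's identity becomes
\[
\sum_{j<e}2(e-j)P_j\frac{\partial F_g}{\partial P_j}=(2e+1)(2-2g)F_g .
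\]
A polynomial in variables of positive weight cannot have negative weight unless it is zero. Hence $F_g=0$ for $g\geq2$. \qed

\section{Applications}\label{sec:app}

The basic obstruction can be seen on the Painlev\'e~I curve $x=z^2-2$, $y=z^3-3z$. Its front $\xi^2=\frac4{25}(X+2)^3(X-3)^2$ has two sheets, which meet at a cusp and at a node. The monodromy group of a Picard--Lefschetz system would have to be both $S_3$ and $(\mathbb Z/2)^2$. We reduce the general case to this contradiction.

\subsection{Proof of Theorem~\ref{thm:div}}
Let $\cP$ be the space of all monic pairs $(x,y)$ of degrees $(r,s)$ if $\gcd(r,s)=1$, and its open subset $rb\neq sa$ otherwise. We do not require the points of $\cP$ to be spectral curves. Normalize $H(0)=0$. With $\zeta=x^{1/r}$ we have
\[
H=\frac r{r+s}\,\zeta^{r+s}+\frac{rb-sa}{r+s-1}\,\zeta^{r+s-1}+\cdots .
\]
So no two sheets of the front $\Delta_t$, $t\in\cP$, are asymptotic. Moreover, the discriminant
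\[
d_t(X)=\prod_{i\neq j}\big(H(z_i)-H(z_j)\big),\qquad x(z_i)=X,
\]
is a non-zero polynomial whose degree does not depend on $t$. In particular, its roots cannot escape to infinity. Suppose that some spectral curve $t_0\in\cP$ has a Picard--Lefschetz system $\V$.

\emph{Step 1: all curves near $t_0$ have such a system.} Choose small discs $D$ around the roots of $d_{t_0}$. Around the points $q\in\Delta_{t_0}$ over their centres, choose disjoint bidiscs $N_q=D\times D_q$ that contain all of $\Delta_{t_0}$ over $D$ and on which the decomposition (PL1) holds.

For $t$ near $t_0$, all roots of $d_t$ stay close to the centres. Hence outside the bidiscs, and near their boundaries, the front moves by an isotopy. This isotopy carries $\V$ along.

Inside $N_q$, each individual branch remains a smooth graph or a disc with one ordinary cusp, so its standard system deforms with it. Take the direct sum of these systems and of the original trivial summand. Near $\partial N_q$ it agrees with the transported system, since both extend the same system over a small ball of parameters. Gluing gives a local system on $\C^2\setminus\Delta_t$. It satisfies (PL1), however the deformed branches cross one another.

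\emph{Step 2: a generic curve in $\cP$ has such a system.} By generic topological triviality of algebraic families~\cite{Ve}, the pairs $(\C^2,\Delta_t)$ form a topologically locally trivial family over a dense Zariski open set $\cP^\circ$ of spectral curves. This set is connected, and condition (PL1) is topological. By Step~1, every $t\in\cP^\circ$ has a Picard--Lefschetz system.

\emph{Step 3: a degeneration.} We claim that there is $t_*\in\cP$ for which $x$ and $y$ are divisible by $z^2$, while $x/z^2$ and $H$ have no common zero.

Among monic pairs divisible by $z^2$, the last condition is Zariski open. It holds trivially for $r=2$. For $r\geq3$ it holds for $x=z^r+z^2$, $y=z^s$, because
\[
H(w)=\frac{s(2-r)}{(s+2)(r+s)}\,w^{s+2}\neq0\qquad\text{if }w^{r-2}=-1 .
\]
The condition $rb\neq sa$ is also open among these pairs, and it is non-empty since $(r,s)\neq(2,2)$. The claim follows.

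Thus there is a small bidisc $D\times D'$ around the origin with the following property. For $t$ near $t_*$ it contains exactly two sheets of $\Delta_t$, given by the two small roots $z,\tilde z$ of $x(z)=X$. The function
\[
\delta_t(X)=\big(H(z)-H(\tilde z)\big)^2
\]
is holomorphic in $(t,X)$. At $t_*$ we have $H=O(z^4)$, and $H(z)-H(\tilde z)$ is odd in $\sqrt X$ and not identically zero. So $\delta_{t_*}$ vanishes at $0$ to a finite order that is at least $5$.

Take $t\in\cP^\circ$ near $t_*$. Then $\delta_t$ has at least five zeros in $D$, counted with multiplicity. Exactly three of them lie at the critical value of $x$, where the two sheets form an ordinary cusp. At any other zero, the two sheets meet as smooth branches.

The monodromy groups of the Picard--Lefschetz system on the twice punctured discs $\{X\}\times D'$, with $\delta_t(X)\neq0$, are all conjugate. By (PL1) this group is $S_3$ near the cusp and $(\mathbb Z/2)^2$ near the other zero. This is a contradiction.

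So no spectral curve in $\cP$ has a Picard--Lefschetz system, and Theorem~\ref{thm:main} gives factorial divergence. \qed

\subsection{Proof of Corollary~\ref{cor:prime}}
Subtracting a polynomial in $x$ from $y$ does not change the correlators. Since $y\notin\C[x]$, we may assume that $r$ does not divide $s$. Then $\gcd(r,s)=1$. If $s\geq2$, the expansion diverges by Theorem~\ref{thm:div}. If $s=1$, it converges, as observed after Proposition~\ref{prop:disc}. \qed

\end{document}
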